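\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Dp}{\Delta^p_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ex}{\mathbb{E}}

\title{The least maximum degree of a path-pairable\\ planar graph is $4n/9+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph of even order is \emph{path-pairable} if, however its vertices are split into pairs, the pairs can be joined by edge-disjoint paths. Gir\~ao, M\'esz\'aros, Popielarz and Snyder proved that the least maximum degree of a path-pairable planar graph on $n$ vertices is linear in $n$, and asked for its value. We show that it is $4n/9+O(1)$.
\end{abstract}

\section{Introduction}

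A graph on an even number of vertices is \emph{path-pairable} if for every partition of its vertex set into pairs there are edge-disjoint paths, one joining each pair. Csaba, Faudree, Gy\'arf\'as, Lehel and Schelp~\cite{CS} proposed this property as a model of a communication network, and much of the later work asks how small the degrees in such a network can be. Faudree, Gy\'arf\'as and Lehel~\cite{FGL} showed that a path-pairable graph on $n$ vertices has maximum degree $\Omega(\log n/\log\log n)$, while Gy\H{o}ri, Mezei and M\'esz\'aros~\cite{GMM} gave examples with maximum degree $O(\log n)$.

Planarity forces much larger degrees. For even $n$, let $\Dp(n)$ be the least maximum degree of a path-pairable planar graph on $n$ vertices. Gir\~ao, M\'esz\'aros, Popielarz and Snyder~\cite{GMPS} proved that
\[
10^{-10^{10}}n\le \Dp(n)\le \tfrac23 n,
\]
the upper bound for $n$ divisible by $6$, and posed the problem of determining $\Dp(n)$ for large $n$. We know of no later improvement of either constant.

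The order of magnitude can also be read off from separator theorems. A path-pairable graph satisfies the \emph{cut-condition}: at least $|S|$ edges leave each set $S$ of at most $n/2$ vertices. On the other hand, Diks, Djidjev, S\'ykora and Vr\v{t}o~\cite{DDSV} showed that a planar graph of maximum degree $\Delta$ can be broken into components of order at most $n/2$ by deleting $O(\sqrt{\Delta n})$ edges. Together these give $\Delta=\Omega(n)$. Our main theorem gives the right constant.

\begin{thm}\label{thm:lower}
There is a constant $C$ such that every path-pairable planar graph $G$ on $n$ vertices has $\Delta(G)\ge \frac49n-C$.
\end{thm}

Our second theorem shows that this is best possible.

\begin{thm}\label{thm:upper}
There is a constant $C$ such that for every even $n$ there is a path-pairable planar graph $G$ on $n$ vertices with $\Delta(G)\le\frac49n+C$.
\end{thm}

Thus the problem from~\cite{GMPS} is solved up to an additive constant:
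\[
\Dp(n)=\tfrac49n+O(1).
\]
Both proofs build on an idea from~\cite{GMPS}, which is to regard a vertex with two neighbours of large degree as an edge of an auxiliary multigraph. The example in~\cite{GMPS} comes from a triangle, and ours comes from $K_5$ minus an edge, with nearly equal multiplicities. Multiplicities that balance the five large degrees would give $2n/5$, but a parity obstruction rules them out.

\subsection{Organization}
Section~\ref{sec:upper} contains the construction and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower}, which can be read independently, deduces Theorem~\ref{thm:lower} from three lemmas. Section~\ref{sec:final} discusses other classes of graphs and some open problems.

\subsection{Notation}
We write $xy$ for an unordered pair and $d(x)$ for the degree of $x$. For a vector $\eta$ and a set $S$ of coordinates, $\eta(S)$ is the sum of these coordinates, and $\|\cdot\|$ is the $\ell_1$-norm. We often use that a planar graph on $m$ vertices has fewer than $3m$ edges, and fewer than $2m$ if it is bipartite. In particular, at most $2|B|$ vertices outside a set $B$ have three or more neighbours in $B$.

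\section{The Construction}\label{sec:upper}

Fix a large constant $K$. Since stars are path-pairable, we may assume that $n$ is large in terms of $K$. Constants implied by $O(\cdot)$ in this section do not depend on $K$.

Let $H_0$ be the complete graph on five \emph{hubs} $u,v,a,b,c$ with the edge $uv$ removed, and put $E=E(H_0)$. The hubs $u,v$ are the \emph{apices}, and the six edges at them are \emph{apex edges}. The other hubs and edges form the \emph{base}. Choose integers $t$ and $w_e$ with $\sum_{e\in E}w_e=n/2$, where $w_e=t$ for apex edges and $t+K\le w_e\le t+K+3$ for base edges. Put $w_{uv}=0$.

A pair of \emph{twins} on $xy$ consists of two new adjacent vertices, both joined to $x$ and $y$. Form $G$ from $H_0$ by adding $w_e$ pairs of twins on each apex edge $e$, adding $w_e-1$ pairs on each base edge $e$, and attaching a leaf $\ell$ to $c$. Then $G$ is planar, has $n$ vertices, and satisfies $\Delta(G)=4n/9+O(K)$. We fix a pairing of $V(G)$ and show that it can be realized by edge-disjoint paths.

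Let $H$ be the multigraph on the hubs with multiplicities $w$. We give each $xy$-edge of $H$ two terminals and an $x$--$y$ route in $G$. For twins $p,p'$ we send $p$ along its edge to $x$, send $p'$ to $y$, and use the route $xp'py$; we are free to interchange $p$ and $p'$. The remaining $ab$-, $bc$- and $ca$-edges of $H$ are called \emph{rigid}. Their routes are the edges of $H_0$, and their terminals are $\{u,b\}$, $\{v,c\}$ and $\{\ell,a\}$, where $u,v,\ell$ are sent along $ua$, $vb$, $\ell c$. No edge of $G$ has been used twice.

The pairing arranges the edges of $H$ into cyclic sequences $e_1,\dots,e_m$, called \emph{necklaces}, in which the second terminal of $e_i$ is paired with the first terminal of $e_{i+1}$. We call $(e_i,e_{i+1})$ a \emph{link}. An \emph{orientation} gives each edge a tail and a head, which receive its first and second terminal. The \emph{demand} of a link is the pair formed by the head of $e_i$ and the tail of $e_{i+1}$; it may be a loop $xx$. It suffices to find an orientation, correct on the rigid edges, whose demands can be joined by edge-disjoint paths in $H$.

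Twins $p,p'$ that are paired with each other can use the edge $pp'$ and still offer the route $xpy$. We may therefore string all such twins into one fictitious necklace, whose paths are ignored at the end. So we assume that at most four necklaces have length one.

Given an orientation, let $\delta_{xy}$ count the $xy$-demands and $\lambda_x$ the loops at $x$. For $x\ne y$ put
\[
I_{xy}=\delta_{xy}+\lambda_x+\lambda_y,\qquad \eta_{xy}=I_{xy}-w_{xy},
\]
and let $\Lambda=\sum_x\lambda_x$ and $\lambda=\lambda_a+\lambda_b+\lambda_c$. Each hub has the same degree in $H$ as in the multigraph of demands. Hence the edges of $H$ leaving $\{x,y\}$ outnumber the demands leaving it by $2\eta_{xy}$. For the same reason, if $x,y,z,q,r$ are the hubs in any order, then
\begin{align}
\eta_{xy}+\eta_{xz}+\eta_{xq}+\eta_{xr}&=\Lambda+\lambda_x,\label{star}\\
\eta_{xy}+\eta_{xr}+\eta_{yr}&=\eta_{zq}+\lambda_x+\lambda_y+\lambda_r.\label{tri}
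\end{align}
These identities also hold within one necklace, with $w$ counting its edges. Two special cases are
\begin{equation}\label{apex}
\eta_{ua}+\eta_{ub}+\eta_{uc}=\lambda_u+\lambda-\delta_{uv},\qquad
\eta_{bc}=\eta_{ua}+\eta_{va}+\delta_{uv}-\lambda_a .
\end{equation}

Our first lemma describes the basic way of changing an orientation.

\begin{lemma}\label{lem:slide}
Let $x\ne y$. With at most one exception in each necklace consisting only of $xy$-edges, every $xy$-demand can be \emph{slid}, in the following sense. It has a \emph{partner} $zq$ in its necklace, and reversing a suitable set of edges changes the multiset of demands by replacing $xy,zq$ with $xz,yq$, neither of which is $xy$. Different $xy$-demands have different partners and disjoint sets of reversed edges.
\end{lemma}

\begin{proof}
Let the demand belong to the link $(e_m,e_1)$. Let $s_i$ and $h_i$ be the tail and head of $e_i$, and put $s_0=h_m$, so that $s_0s_1=xy$. Take the least $j$ with $1\le j<m$ and $s_{j+1}\ne s_{j-1}$, and reverse $e_1,\dots,e_j$. The demands
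\[
s_0s_1,\ h_1s_2,\ \dots,\ h_js_{j+1}\qquad\text{become}\qquad s_0h_1,\ \dots,\ s_{j-1}h_j,\ s_js_{j+1}.
\]
None of the latter is $xy$, and $h_is_{i+1}=s_{i-1}h_i$ for $i<j$. So $h_js_{j+1}$ is a partner. No $xy$-demand lies strictly between the demand and its partner, which gives the last assertion.

If there is no such $j$, then all tails lie in $\{x,y\}$ and the necklace has no other $xy$-demand. In this case we slide backwards. If this fails too, then all heads lie in $\{x,y\}$ as well.
\end{proof}

Up to interchanging $x$ and $y$, there are three kinds of slide.
\begin{enumerate}
\item[(S1)] $xy,xq\to xx,yq$ with $q\ne x$. Here $\Lambda$ increases and no $\eta_X$ decreases.
\item[(S2)] $xy,zz\to xz,yz$ with $z\notin\{x,y\}$.
\item[(S3)] $xy,zq\to xz,yq$ with four distinct hubs. Here $\eta_{xy},\eta_{zq}$ fall by one and $\eta_{xz},\eta_{yq}$ rise by one.
\end{enumerate}
None of them decreases $\eta_X$ when $X$ contains exactly one of $x,y$.

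Call a set of edges with prescribed directions \emph{admissible} if, in each maximal run of consecutive apex edges of a necklace, its members all point towards their apices or all point away from them. As $H$ has no $uv$-edges, a $uv$-demand can be slid in both directions. The forward slide reverses only edges of its run that point away from their apices, and the backward slide only edges of its run that point towards them. Thus a $uv$-demand can always be slid without disturbing a given admissible set.

We need the following case of a theorem of Karzanov~\cite{Kar}; see also \cite[Chapter~72]{Sch}. \emph{Let $H$ and $D$ be multigraphs on the same five vertices, with all degrees in $H+D$ even. Suppose that the total length of $D$ is at most that of $H$ in every cut metric, and in the shortest-path metric of every $K_{2,3}$ on these vertices. Then the ends of the edges of $D$ can be joined by edge-disjoint paths in $H$.}

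\begin{lemma}\label{lem:route}
If some orientation that is correct on the rigid edges has $\eta_X\ge0$ for all $X\in E$, then the pairing can be realized.
\end{lemma}

\begin{proof}
The conditions for cuts around one hub hold automatically, as does $\eta_{uv}\ge0$. On distinct hubs, the metric of the $K_{2,3}$ with smaller side $X$ is $2$ minus the cut metric of $X$, so its condition reads $\eta_X\le\Lambda$. Among the orientations as in the statement, choose one that maximizes $\Lambda$ and then minimizes $\sum\eta_X^2$ over all ten pairs.

Suppose that $\eta_{xy}>\Lambda$. Then $\delta_{xy}$ exceeds $w_{xy}$ plus the number of loops outside $\{x,y\}$. At most $w_{xy}$ of the $xy$-demands cannot be slid without reversing a rigid edge: there are none if $xy=uv$, and at most $w_{xy}/2+7$ otherwise. Since partners are distinct, some available slide is not of type (S2). By the choice of $\Lambda$ it is of type (S3), say $xy,zq\to xz,yq$. Now \eqref{tri} gives $\eta_{zq}\ge\eta_{xy}-\Lambda\ge1$, and \eqref{star} gives $\eta_{xz}\le\lambda_x-1$ and $\eta_{yq}\le\lambda_y-1$. So the slide keeps $\eta$ non-negative and decreases $\sum\eta_X^2$, a contradiction. Hence Karzanov's theorem applies.
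\end{proof}

We shall find such an orientation by duality, so we next maximize $\ip\alpha\eta$ for non-negative vectors $\alpha\in\mathbb R^E$. We view the support of $\alpha$ as a subgraph of $H_0$. The main case is a $5$-cycle.

\begin{lemma}\label{lem:pent}
If $\alpha\ge0$ is supported on a $5$-cycle of $H_0$, then some orientation satisfies $\ip\alpha\eta\ge K\|\alpha\|/13$.
\end{lemma}

\begin{proof}
By symmetry the cycle is $Z=\{ua,av,vc,cb,bu\}$. Put $g=\alpha_{bc}$, $\pi=\min(\alpha_{ua},\alpha_{ub})$ and $\pi'=\min(\alpha_{va},\alpha_{vc})$. Obtain $\alpha^0$ from $\alpha$ by subtracting $\pi$ on $ua,ub$ and $\pi'$ on $va,vc$. Let
\[
J=\sum_{X\in Z}\alpha^0_XI_X,\qquad \Phi=\lambda_u+I_{vc}-\delta_{ab},\qquad \Phi'=\lambda_v+I_{ub}-\delta_{ac}.
\]
By \eqref{tri},
\begin{equation}\label{face}
\eta_{ua}+\eta_{ub}=\Phi+w_{ab}-w_{vc},\qquad \eta_{va}+\eta_{vc}=\Phi'+w_{ac}-w_{ub}.
\end{equation}

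Two edges $xy$ and $zq$, not necessarily disjoint, have two \emph{linkages}, namely the pairs of demands $\{xz,yq\}$ and $\{xq,yz\}$. The linkages have different values of $I_X$ only if both edges have exactly one end in $X$, and then the better one matches these two ends. Hence two pairs $X,X'$ favour different linkages only if $X=rx$, $X'=ry$ and the edges have the form $xy$ and $rz$, with $r,x,y,z$ distinct. For $X,X'\in Z$ this happens only at the three pairs of edges
\[
\{uc,ab\},\qquad\{vb,ac\},\qquad\{uc,vb\}.
\]
For the first two we \emph{prefer} a linkage that maximizes $J$; their linkages agree in both $I_{ua}+I_{ub}$ and $I_{va}+I_{vc}$. For the third we prefer $\{ub,vc\}$. For every other pair we prefer a linkage that maximizes $I_X$ for all $X\in Z$. By \eqref{face}, applied to a necklace of length two, preferred linkages maximize $\Phi$ and $\Phi'$.

Consider a necklace of length $m\ge2$ with $w'_e$ edges of type $e$. Until further notice all counts refer to this necklace. Given a linkage at each link, we try to orient the edges so that each demand belongs to its linkage. The direction of each edge determines that of the next. So either there are two solutions, opposite on every edge, or this becomes true when any one linkage is switched. Start with the preferred linkages and, if necessary, switch one chosen uniformly at random; for $m=2$ this is not necessary. Then take one of the two solutions at random. Each link keeps its preferred linkage with probability at least $2/3$, and its demand is a uniformly random member of its linkage.

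Let $\epsilon_X(e)$ be $1$ if $e$ meets $X$ and $-1$ otherwise, and put
\[
\psi(e)=\frac13\sum_{X\in Z}\alpha^0_X\epsilon_X(e)-\frac g3\,\mathbf 1_{e\in\{uc,vb\}}.
\]

\begin{claim}\label{cl:J}
$\Ex J\ge\sum_e w'_e\psi(e)$.
\end{claim}

\begin{proof}
It suffices to show that the linkage at $(e,f)$ has expected $J$-value at least $\psi(e)+\psi(f)$. Let $A$ be the $\alpha^0$-weight of the members of $Z$ that meet both $e$ and $f$. Then $\psi(e)+\psi(f)\le\frac23A$, and outside the three special pairs the preferred linkage has value at least $A$.

For $\{uc,vb\}$ we have $\psi(e)+\psi(f)\le\frac23(\alpha^0_{ub}+\alpha^0_{vc})$, as required. For $\{uc,ab\}$ we have $\psi(e)+\psi(f)\le\frac23(\alpha^0_{ua}+\alpha^0_{ub})+\frac13g$, and the linkages have values $\alpha^0_{ua}+g$ and $\alpha^0_{ub}$. As one of $\alpha^0_{ua},\alpha^0_{ub}$ is zero, two thirds of the larger value plus one third of the smaller is enough. The pair $\{vb,ac\}$ is symmetric.
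\end{proof}

\begin{claim}\label{cl:Phi}
If $w'_{uc}+w'_{ab}>0$ then $\Ex\Phi\ge\frac12(w'_{uc}-w'_{ab})$. Similarly, if $w'_{vb}+w'_{ac}>0$ then $\Ex\Phi'\ge\frac12(w'_{vb}-w'_{ac})$.
\end{claim}

\begin{proof}
Call $uc$ and $ab$ \emph{diagonals}. Put $\chi(uc)=\frac12$, $\chi(ab)=-\frac12$ and $\chi=0$ elsewhere. The function $\Phi$ scores $1$ for the demands $uu,vv,cc,vc$, scores $-1$ for $ab$, and ignores the rest. Every edge other than $vc$ and the diagonals has exactly one end in $\{a,b\}$. So the $\Phi$-values of the two linkages are as follows.
\begin{center}
\begin{tabular}{l|c|c}
$e,f$ & larger value $-\chi(e)-\chi(f)$ & difference of the values\\ \hline
no diagonal & $\ge0$ & $\le1$\\
exactly one diagonal & $1/2$ & $\le1$\\
different diagonals & $0$ & $0$\\
equal diagonals & $1$ & $2$
\end{tabular}
\end{center}
Let $\sigma$ be the sum of the middle column over all links. It suffices to show that $\sigma$ is at least the average of the last column, which bounds the expected loss from the switch. If all edges are diagonals, this average is $2\sigma/m$. Otherwise the second row occurs at least twice, so $\sigma\ge1$, and $\sigma\ge2$ if the last row occurs.
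\end{proof}

We assert that the necklace has an orientation with
\begin{equation}\label{neck}
J+\pi\Phi+\pi'\Phi'\ge\sum_ew'_e\psi(e)+\frac\pi2(w'_{uc}-w'_{ab})+\frac{\pi'}2(w'_{vb}-w'_{ac}).
\end{equation}
The claims give an orientation that satisfies \eqref{neck} if we omit $\pi\Phi$ when $w'_{uc}=w'_{ab}=0$, and omit $\pi'\Phi'$ when $w'_{vb}=w'_{ac}=0$. For as long as possible, apply slides that increase $\Lambda+\eta(Z)$ and decrease no $\eta_X$ with $X\in Z$. By \eqref{face}, none of $J,\Phi,\Phi'$ decreases. Now suppose that $w'_{uc}=w'_{ab}=0$. Then every $ab$-demand can be slid. A slide of type (S1), or with partner $uv$ or $uc$, would let the process continue. So every partner is one of $uu,vv,cc,vc$, and $\Phi\ge0$. The same applies to $\Phi'$, which proves \eqref{neck}.

Sum \eqref{neck} over all necklaces; those of length one cause an error $O(\|\alpha\|)$. The sum $\frac13\sum_ew_e\epsilon_X(e)$ is $w_X+K/3+O(1)$ for an apex edge $X$, and is $w_{bc}+2t/3+O(1)$ for $X=bc$. With \eqref{face} we obtain
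\[
\ip\alpha\eta\ge\frac K3(\|\alpha^0\|-g)+\frac K2(\pi+\pi')-O(\|\alpha\|)\ge\frac K4(\|\alpha\|-g)-O(\|\alpha\|).
\]
This suffices if $g\le\frac23\|\alpha\|$. Otherwise, repeat the random experiment, always preferring a linkage that maximizes $I_{bc}$. The first paragraph of the proof of Claim~\ref{cl:J} gives an orientation with $\eta_{bc}\ge2t/3-O(1)$. Since $\eta_X\ge-t$ for apex edges, it has $\ip\alpha\eta\ge(t/9-O(1))\|\alpha\|$.
\end{proof}

\begin{lemma}\label{lem:supp}
The conclusion of Lemma~\ref{lem:pent} holds whenever the support $Y$ of $\alpha$ is triangle-free, has maximum degree at most $3$, and has degree at most $2$ at each apex.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. A union of disjoint paths in $H_0$ with at most one base edge extends to a $5$-cycle of $H_0$. So we may assume that one of the following holds.
\begin{enumerate}
\item[(i)] A base hub $x$ has degree $3$ in $Y$. Let $S$ be its three edges and $y$ its non-neighbour.
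\item[(ii)] $Y$ has maximum degree $2$ and contains two base edges. Let $S=\{xr,yr\}$ consist of these.
\item[(iii)] $Y$ is a $4$-cycle $uxvy$. Let $S=Y$.
\end{enumerate}
In each case $xy\in E$, and every edge of $Y$ contains exactly one of $x,y$. Write $\alpha=\alpha'+\theta\mathbf 1_S$ with $\theta=\min_{X\in S}\alpha_X$, and take an orientation for $\alpha'$ by induction. In case (iii), first slide away all $uv$-demands. Then, in every case, slide $xy$-demands for as long as possible. No $\eta_X$ with $X\in Y$ decreases, and in case (iii) no $uv$-demand reappears. At the end
\[
\Lambda-\eta_{xy}\ge w_{xy}-\delta_{xy}\ge t/2-4\ge 4K/13 .
\]
It remains to see that $\eta(S)\ge\Lambda-\eta_{xy}$. In case (i) this follows from \eqref{star}. In case (ii) it follows from \eqref{tri}, since $\eta_{uv}\ge\lambda_u+\lambda_v$. In case (iii), adding \eqref{star} at $u$ and $v$ to \eqref{tri} for $uxy$ and $vxy$ gives $\eta(S)=\Lambda-\eta_{xy}+\lambda_x+\lambda_y-\delta_{uv}$, and here $\delta_{uv}=0$.
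\end{proof}

We can now meet all nine constraints up to a bounded error, even when some directions are prescribed.

\begin{lemma}\label{lem:near}
There is an absolute integer $C_0\ge1$ with the following property. Let $F$ be an admissible set of at most $M$ directed edges, and let $0\le\beta\le M$ be such that $\lambda_a\ge7\beta$ in every orientation extending $F$. If $K$ is large in terms of $M$, then some orientation extending $F$ has $\eta_X\ge\beta-C_0$ for all $X\in E$.
\end{lemma}

\begin{proof}
Put $\hat\eta_X=\eta_X-3\beta$ if $a\in X$, and $\hat\eta_X=\eta_X-\beta$ otherwise. Let $\mathcal K\subset\mathbb R^E$ be the convex hull of the vectors $\hat\eta$ of the orientations extending $F$, and let $\mu$ be the maximum of $\min_X\hat\eta_X$ on $\mathcal K$.

Suppose that $\mu<0$. The minimax theorem gives $\alpha\ge0$ with $\|\alpha\|=1$ and $\ip\alpha{\hat\eta}\le\mu$ on $\mathcal K$. A point attaining $\mu$ has $\hat\eta_X=\mu$ throughout the support $Y$ of $\alpha$. By \eqref{tri}, the sum of $\hat\eta$ over a triangle other than $abc$ is at least its value on the complementary edge, and the sum over $abc$ is non-negative. By \eqref{star}, the sum over the four edges at a base hub is non-negative. Hence $Y$ is triangle-free and has maximum degree at most $3$.

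Let $S_u$ and $S_v$ be the sets of edges at $u$ and $v$. Subtract the largest possible multiples of $\mathbf 1_{S_u}$ and $\mathbf 1_{S_v}$ from $\alpha$, leaving $\alpha'\ge0$. Apply Lemma~\ref{lem:supp} to $\alpha'$ and then impose the directions of $F$. This changes at most $2M$ demands, so $\ip{\alpha'}{\hat\eta}\ge0$. If $\alpha'\ne\alpha$, then the triangle-free graph $Y$ has no base edge. In that case we slide away all $uv$-demands, without disturbing $F$ or decreasing $\ip{\alpha'}{\hat\eta}$, and then $\hat\eta(S_u),\hat\eta(S_v)\ge0$ by \eqref{apex}. Either way $\ip\alpha{\hat\eta}\ge0$, a contradiction.

So $\mu\ge0$. By Carath\'eodory's theorem, a convex combination of at most ten vectors $\eta$ has all coordinates at least $\beta$. It remains to show that for two orientations extending $F$, with vectors $\eta$ and $\eta'$, and for $\theta\in[0,1]$, there is a third with vector $\theta\eta+(1-\theta)\eta'+O(1)$.

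Stromquist and Woodall~\cite{SW} proved that for $k$ finite non-atomic measures on an interval, some union $U$ of at most $k$ intervals carries exactly a proportion $\theta$ of each. Represent the links by consecutive unit intervals, necklace by necklace and in order. Apply the theorem to the $18$ measures that count the links contributing to each $I_X$ in each orientation. Direct an edge as in the first orientation if the midpoint of the link following it lies in $U$, and as in the second otherwise. Only $O(1)$ links are split by $U$ or have their two edges directed by different orientations, as required.
\end{proof}

The remaining error is removed with a few edges set aside in advance.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $L=360C_0$, $P=5L+16$ and $M=3L+3$, and let $K\ge4P$ be large enough for the lemmas above. Two base edges of a necklace are \emph{near} if one of the arcs between them contains at most one other base edge. We shall pick at most $L$ base edges, called \emph{anchors}, such that no two are near, and none is rigid, near a rigid edge, or alone in its necklace. This can be done greedily if each anchor has $P$ candidates. The set $F$ consists of the rigid edges, correctly directed, together with the anchors and some of their neighbours. No run of apex edges is next to two anchors, so $F$ is admissible in both of the following cases.

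Suppose first that at least $3P$ base edges share a hub with a neighbour in their necklace. By symmetry, $P$ of them share $a$. Pick $7C_0$ anchors among these, and direct each of them and one neighbour so as to create a loop at $a$. Lemma~\ref{lem:near} with $\beta=C_0$ and Lemma~\ref{lem:route} finish the proof.

Otherwise, at least $t+P$ of the $ab$-edges have only $uc$- and $vc$-edges as neighbours. At most $t$ of them have $vc$-edges on both sides, so at least $P$ are next to a $uc$-edge. Pick $60C_0$ anchors among these. For each of them, direct its neighbours so that they present the ends $u$ and $c$ to it. These neighbours then both point towards their apices or both point away. The demands at the anchor are $ua,bc$ or $ub,ac$, according to its direction, and we direct half of the anchors each way. Reversing an anchor transfers one unit between $\eta_{ua}$ and $\eta_{ub}$. It changes no other apex coordinate, no loop count, and not $\delta_{uv}$. Do the same for all six choices of an apex and a base edge of $H_0$.

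Lemma~\ref{lem:near} with $\beta=0$ gives an orientation with $\eta\ge-C_0$. While $\delta_{uv}>\lambda$, slide a $uv$-demand without disturbing $F$. No apex coordinate decreases, and $\lambda-\delta_{uv}$ grows by $0$ or $1$ at each step. If any step is made, we finish with $\delta_{uv}=\lambda$. So by \eqref{apex} we now have $\delta_{uv}\le\lambda$, all apex coordinates are at least $-C_0$, and all base coordinates are at least $-2C_0$.

By \eqref{apex}, the three coordinates at each apex have non-negative sum, so at most $6C_0$ transfers make all apex coordinates non-negative. The base coordinates are then non-negative precisely when
\[
\eta_{ux}+\eta_{vx}\ge\max(\lambda_x-\delta_{uv},0)\qquad\text{for }x=a,b,c.
\]
Each of these inequalities fails by at most $8C_0$. The right sides sum to at most $\lambda-\delta_{uv}$, and the left sides sum to at least this. So at most $24C_0$ further transfers, each from a positive coordinate at a base hub with a surplus, make all three hold. We have used at most $30C_0$ transfers, and that many of each kind are available. Lemma~\ref{lem:route} completes the proof.
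\end{proof}

\section{The Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Suppose that the theorem is false. Then there is a sequence of path-pairable planar graphs $G$, of orders $n\to\infty$, with
\begin{equation}\label{contra}
\tfrac49n-\Delta(G)\to\infty .
\end{equation}
We pass to subsequences freely, and asymptotic notation refers to the sequence. The first two lemmas describe $G$ up to a bounded error.

\begin{lemma}\label{lem:struct}
There is a set $B\subset V(G)$ of \emph{hubs}, of size independent of $n$, such that all but $o(n)$ vertices have exactly two neighbours in $B$. Let the \emph{class} $V_{xy}$ consist of the non-hubs whose neighbours in $B$ are precisely $x$ and $y$, and put
\[
n_{xy}=|V_{xy}|,\qquad w_{xy}=\lim n_{xy}/n,\qquad d_x=\sum_yw_{xy}.
\]
Then $0<d_x\le4/9$ for every hub $x$, and
\begin{equation}\label{cut}
d_x+d_y-2w_{xy}\ge\tfrac12\qquad\text{whenever }w_{xy}>0.
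\end{equation}
\end{lemma}

\begin{proof}
List the vertices as $x_1,x_2,\dots$ by decreasing degree. We may assume that $d(x_i)/n$ has a limit $d_i$ for each $i$, and then $\sum d_i\le6$. Let $m\to\infty$ so slowly that $\sum_{i\le m^{10}}|d(x_i)/n-d_i|\to0$, and put $B'=\{x_1,\dots,x_m\}$. Delete the $o(n)$ edges that lie inside $B'$ or meet $x_{m+1},\dots,x_{m^{10}}$. Now $G-B'$ has maximum degree at most $6n/m^{10}$. By $O(m^2\log m)$ applications of the separator theorem of~\cite{DDSV}, we delete $o(n)$ further edges so that its components, which we call \emph{pieces}, have at most $n/m^2$ vertices. Contracting the pieces shows that at most $2m$ of them have three or more neighbours in $B'$. Delete all $o(n)$ edges meeting these pieces. In what remains, every piece has at most two neighbours in $B'$, and the cut-condition holds up to $o(n)$.

Let $M_i$ be the union of the pieces adjacent to $x_i$. We may assume that $|M_i|/n\to\mu_i$, and that there are $(b_i+o(1))n$ edges from $M_i$ to $B'\setminus\{x_i\}$. Clearly $d_i\le\mu_i$. If $\mu_i\le1/2$, the cut-condition for $M_i\cup\{x_i\}$ gives $b_i\ge\mu_i\ge d_i$. If $\mu_i>1/2$, form a set from $x_i$ by adding each piece of $M_i$ independently with probability $\theta=1/(2\mu_i)$. With high probability it has $n/2+o(n)$ vertices, so $\theta b_i+(1-\theta)d_i\ge1/2$. As $d_i<1/2$, this gives $b_i>d_i$.

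However, each edge at $B'$ is counted in $b_i$ for at most one $i$, so $\sum b_i\le\sum d_i$. It follows that $b_i=\mu_i=d_i$ for all $i$. Thus all but $o(n)$ vertices of $M_i$ are adjacent to $x_i$ and to one other vertex of $B'$. Put $w_{ij}=\lim|M_i\cap M_j|/n$. Since the tails of $\sum d_j$ tend to zero, $d_i=\sum_{j\ne i}w_{ij}$.

Suppose that $w_{ij}>0$, and put $\gamma=d_i+d_j-2w_{ij}$. Consider a set consisting of $x_i$, $x_j$, $M_i\cap M_j$ and any further pieces of $M_i\cup M_j$. At most $(\gamma+o(1))n$ edges leave it. Since $w_{ij}<1/2$, the cut-condition gives $\gamma\ge\min(1/2,\gamma+w_{ij})$, and so $\gamma\ge1/2$. This proves \eqref{cut}, and shows that every positive $d_i$ is at least $1/18$. Hence $B=\{x_i:d_i>0\}$ has bounded size, and only $o(n)$ edges meet $B'\setminus B$. By the cut-condition, the pieces with no neighbour in $B$ cover $o(n)$ vertices.
\end{proof}

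\begin{lemma}\label{lem:exact}
All but $O(1)$ vertices lie in classes. All but $O(1)$ edges lie inside a class or join a class to a hub. Each class induces a subgraph of a cycle.
\end{lemma}

\begin{proof}
Fix a plane drawing. The complete bipartite graph between $\{x,y\}$ and $V_{xy}$ orders $V_{xy}$ cyclically, and only consecutive vertices share a face. This proves the last statement. Moreover, a vertex of $V_{xy}$ with a neighbour in another class lies on a face that contains a third hub. There are $O(1)$ such vertices, and hence $O(1)$ edges between different classes.

Let $X$ be the set of non-hubs with at most one neighbour in $B$, so $|X|=o(n)$. Only $O(1)$ other vertices lie outside the classes. Fewer than $2n$ edges leave the union of the classes, so at most $2|X|+O(1)$ of them do not end at a hub. It therefore suffices to show that $|X|=O(1)$.

Call a class vertex \emph{large} if it has more than $4|B|$ neighbours in $X$, and \emph{small} otherwise. There are at most $|X|/(2|B|)+O(1)$ large vertices, and small vertices have bounded degree. For distinct hubs $x,y,z$, consider the complete bipartite graph between $\{x,y\}$ and the small vertices of $V_{xy}$. At most two small vertices lie on the face containing $z$; delete from $G-B$ all edges at them. Altogether $O(1)$ edges are deleted. In the resulting graph, a component that contains a small vertex of $V_{xy}$ is adjacent to no hub other than $x$ and $y$.

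For a non-hub $p$, let $d_B(p)$ and $j(p)$ be the numbers of hubs adjacent to $p$ and to its component. By the cut-condition, only $O(1)$ vertices have $j(p)=0$. A hub together with the components adjacent to it has at most $(4/9+o(1))n$ vertices. Adding the cut-conditions for these sets gives
\[
\sum_{p\notin B}\bigl(j(p)-(j(p)-1)d_B(p)\bigr)\le O(1).
\]
The summand is $0$ for small vertices, at least $-|B|$ for large ones, and at least $1$ for $p\in X$ with $j(p)\ge1$. Hence $|X|\le|X|/2+O(1)$.
\end{proof}

Let $\rho$ be a fixed pseudometric on $B$. For pairs of hubs $e=xy$ and $f=zq$, the \emph{excess} of a pair of vertices, one in $V_e$ and the other in $V_f$, is
\[
\xi(e,f)=\min\{\rho(xz)+\rho(yq),\ \rho(xq)+\rho(yz)\}-\rho(e)-\rho(f).
\]
For $k=0$, the next lemma is a form of the usual length condition for multicommodity flows. The term involving $k$ is the parity obstruction mentioned in the Introduction.

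\begin{lemma}\label{lem:excess}
Suppose that all but $O(1)$ class vertices are split into pairs, at least $k$ of which lie inside a class $V_{e_0}$. Then the total excess is at most $-k\rho(e_0)/36+O(1)$.
\end{lemma}

\begin{proof}
The total excess depends only on the number of pairs of each kind, so we may rearrange the pairing. Using its cyclic order, cut each class into $O(1)$ intervals, called \emph{blocks}. Set aside three equal blocks of $V_{e_0}$ for the $k$ special pairs, where we may assume that $36$ divides $k$. For each kind of the remaining pairs, use two equal blocks and pair one with the other.

Divide the three special blocks into $k/36$ \emph{gadgets}, each consisting of one interval of $24$ vertices from each block. Split each of the intervals $Q_1,Q_2,Q_3$ of a gadget into eight consecutive triples, indexed by $\sigma\in\{0,1\}^3$. In triple $\sigma$ of $Q_i$ choose consecutive vertices $p_i,p_i'$ such that the position of $p_i$ has parity $\sigma_i$. Form the pairs $p_1'p_2$, $p_2'p_3$ and $p_3'p_1$. Pair the eight remaining vertices of each interval with vertices of the other two, four with each.

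Extend this to a pairing of $V(G)$ and take edge-disjoint paths realizing it. Keep only the paths for our pairs whose edges all lie inside blocks or join blocks to hubs. By Lemma~\ref{lem:exact}, only $O(1)$ paths are lost. Each remaining path goes from its end $p$ to a first hub $\phi(p)$, makes some \emph{transits} from hub to hub through single blocks, and goes from its last hub $\phi(p')$ to its other end $p'$. For a lost end $p$, let $\phi(p)$ be either of its hubs. If a block $Q\subset V_{e(Q)}$ carries $T_Q$ transits, then
\begin{equation}\label{length}
\sum_{\text{pairs }pp'}\rho\bigl(\phi(p)\phi(p')\bigr)-\sum_Q\rho(e(Q))\,T_Q\le O(1).
\end{equation}

Consider paired blocks $Q\subset V_e$ and $Q'\subset V_f$ of size $L$. Suppose that $\phi$ takes its more frequent value $L/2+s$ times on $Q$ and $L/2+s'$ times on $Q'$. Counting the edges to that hub gives $T_Q\le L/2-s+O(1)$, and likewise for $Q'$. We can balance $\phi$ on both blocks, up to rounding, while changing the first sum in \eqref{length} by at most $s\rho(e)+s'\rho(f)$. When $\phi$ is balanced, the pairs of hubs $xz$ and $yq$ occur equally often, as do $xq$ and $yz$. So these blocks contribute at least $L\xi(e,f)/2-O(1)$ to \eqref{length}.

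Next consider a gadget with no lost end, and write $e_0=xy$. We claim that it has an unused edge to a hub, or a pair with $\phi(p)\ne\phi(p')$. Suppose that all its edges to hubs are used. Give charge $1$ to each edge from a special block to $x$, and to each vertex of such a block with $\phi=y$. Give charge $-1$ to the edges to $y$ and to the vertices with $\phi=x$. Each passage of a path through a special block joins two opposite charges. At most two passages leave any subinterval of $Q_i$, and the charges of its edges cancel. So its vertex charges sum to at most $2$ in absolute value.

The partial sums of the vertex charges along $Q_i$ therefore lie among three consecutive integers, and take the middle value at every second step. Hence there is a parity $\sigma_i$ such that $\phi$ differs on positions $j$ and $j+1$ of $Q_i$ whenever $j$ has parity $\sigma_i$. In triple $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ we have $\phi(p_i)\ne\phi(p_i')$ for all three $i$. Since $\phi$ takes only two values, it also differs on one of the three pairs. This proves the claim.

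The special blocks have $4k$ edges to hubs. If $r$ of them are unused, these blocks carry $k-r/2+O(1)$ transits. By the claim, their contribution to \eqref{length} is at least $(-k+k/72)\rho(e_0)-O(1)$. As $\xi(e_0,e_0)=-2\rho(e_0)$, the lemma follows.
\end{proof}

We can now prove the main theorem. By pairing classes that have no common hub, we first show that there are exactly five hubs. We then use the metric of a $4$-cycle to compare the sizes of the classes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma$ be the graph on $B$ whose edges are the pairs with $w_{xy}>0$. It is planar, has no isolated vertex and has total weight $1$. Since $\sum d_x=2$, we have $|B|\ge5$.

Any three hubs span weight $\omega<1/2$. Otherwise, apply the cut-condition to the set of all vertices other than these hubs and the three classes between them. It shows that the edges of $\Gamma$ with exactly one end among the three hubs have weight at least $1-\omega$. The three values $d_x$ then sum to at least $1+\omega\ge3/2$, which is impossible.

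\begin{claim}\label{cl:five}
There are exactly five hubs, and the non-edges of $\Gamma$ form a matching.
\end{claim}

\begin{proof}
A \emph{fractional pairing} assigns weights $\pi(e,f)\ge0$ to the unordered pairs of disjoint edges of $\Gamma$, so that $\sum_f\pi(e,f)=w_e$ for all $e$. By Lemma~\ref{lem:excess},
\begin{equation}\label{frac}
\sum\pi(e,f)\,\xi(e,f)\le0
\end{equation}
for every fractional pairing and every $\rho$.

Let $\mathcal I$ be a non-empty set of pairwise intersecting edges, and let $\mathcal N$ be the set of edges disjoint from some member of $\mathcal I$. We check that $w(\mathcal N)>w(\mathcal I)$. If $\mathcal I=\{xy\}$, then $w(\mathcal N)=1-d_x-d_y+w_{xy}$. If $\mathcal I=\{xy,xz\}$, then $w(\mathcal N)=1-d_x-w_{yz}>1/2-w_{yz}>w(\mathcal I)$. If $\mathcal I$ is a triangle or a larger star, then $w(\mathcal N)>1/2>w(\mathcal I)$. The weighted form of Hall's theorem, applied to two copies of $E(\Gamma)$ and symmetrized, now gives a fractional pairing. As the inequalities are strict, we may first put a small weight on every pair. So there is a fractional pairing $\pi$ that is positive on all pairs of disjoint edges.

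Let $\rho$ be $1$ on edges and $3/2$ on non-edges. Two disjoint edges have $\xi\ge0$, with equality only if they lie on a $4$-cycle. By \eqref{frac}, any two disjoint edges lie on a $4$-cycle. Hence no vertex is non-adjacent to both ends of an edge, and so $\Gamma$ is complete multipartite. The hubs outside any part have $\sum d_x\ge1$, so there are at least three of them. Since $\Gamma$ contains no $K_{3,3}$, each part has at most two vertices. Thus the non-edges form a matching, and Euler's formula shows that $|B|=5$ unless $\Gamma$ is the octahedron.

Suppose that $\Gamma$ is the octahedron, with non-edges $xx',yy',zz'$. Then two disjoint edges have a unique completion to a $4$-cycle. Change $\rho(xy')$ to $1\pm\frac1{10}$. By \eqref{frac}, in every fractional pairing the pairs whose completion adds $xy'$ have total weight exactly $w_{xy'}$. Now increase $\pi$ slightly on $\{xy,x'y'\}$ and $\{yz,x'z'\}$, and decrease it by the same amount on $\{x'y',yz\}$ and $\{x'z',xy\}$. The result is a fractional pairing. Of these four pairs only the first has $xy'$ in its completion, a contradiction.
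\end{proof}

As $G$ contains no subdivision of $K_5$, some class is empty. Name the hubs $u,v,a,b,c$ so that $V_{uv}=\emptyset$. By Claim~\ref{cl:five}, the six weights between $\{u,v\}$ and $\{a,b,c\}$ are positive. For $x\in\{a,b,c\}$ let $p(x)\in\{u,v\}$ be a hub that minimizes $n_{p(x)x}$; we may assume that it does not depend on $n$. Call $x$ \emph{regular} if
\[
w_{p(x)x}-w_{p(x)y}<\tfrac12-d_y\qquad\text{for both }y\in\{a,b,c\}\setminus\{x\}.
\]

\begin{claim}\label{cl:reg}
If $c$ is regular, then $n_{uc},n_{vc}\le n_{ab}+O(1)$. The corresponding statements hold for $a$ and $b$.
\end{claim}

\begin{proof}
Assume that $p(c)=u$, and put $P=n_{vc}$, $R=n_{uc}$ and $S=n_{ab}$, so $P\ge R$. If the claim fails, then along a subsequence we can choose $k\to\infty$ with $k=o(n)$ and $P\ge S+3k$.

Let $\rho$ be the metric of the $4$-cycle $uacb$, with $v$ at the same point as $c$. The four sets
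\[
V_{ua},\qquad V_{ub},\qquad V_{va}\cup V_{ac},\qquad V_{vb}\cup V_{bc}
\]
correspond to its \emph{sides}, and $V_{uc},V_{ab}$ correspond to its diagonals. A pair between $V_{vc}$ and $V_{ua}\cup V_{ub}$ has excess $2$. Every other pair that meets $V_{vc}$ has excess $0$, as does every pair between different sides. A pair between $V_{uc}$ and a side or $V_{ab}$ has excess $-2$, and a pair inside $V_{uc}$ has excess $-4$.

By \eqref{cut} for $uc$ we have $w_{ua}+w_{ub}>w_{uc}$, so we can begin a pairing as follows.
\begin{enumerate}
\item[(i)] If $P\ge R+k$, form $R+k$ pairs of excess $2$. Pair $\min(R,S)$ vertices of $V_{ab}$ with $V_{uc}$, and the rest of $V_{ab}$ with $V_{vc}$.
\item[(ii)] If $P<R+k$, then $R\ge S+2k$. Form $R$ pairs of excess $2$, pair all of $V_{ab}$ with $V_{uc}$, and form $k$ pairs inside $V_{uc}$.
\end{enumerate}
In both cases $n-2R-2S-o(n)$ class vertices remain, and each side contains fewer than half of them. For the third side this holds because regularity gives
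\[
w_{va}+w_{ac}=d_a-w_{ua}-w_{ab}<\tfrac12-w_{uc}-w_{ab},
\]
and the fourth side is similar. The first two sides together are smaller than the last two, which are untouched, because \eqref{cut} for $vc$ gives
\[
w_{ua}+w_{ub}<\tfrac12-w_{uc}\le w_{va}+w_{ac}+w_{vb}+w_{bc}.
\]
So we can pair all but at most one of the remaining class vertices with no pair inside a side. The pairs meeting $V_{uc}$ have total excess at least $-2R$, and no other pair has negative excess. The total excess is therefore at least $2k$ in case (i), and at least $0$ in case (ii). Since $\rho(uc)=2$, both contradict Lemma~\ref{lem:excess}.
\end{proof}

We next show that $a,b,c$ are all regular. Put $\tau=w_{ab}+w_{bc}+w_{ac}$, so that $d_a+d_b+d_c=1+\tau$. Let $\mu$ be the least weight between $\{u,v\}$ and $\{a,b,c\}$, and suppose that it is attained at $a$. Then $a$ is regular, so $w_{ua},w_{va}\le w_{bc}$ by Claim~\ref{cl:reg}. Hence
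\[
1+\tau-\tfrac89\le d_a\le\tau+\mu ,
\]
and $w_{bc}\ge\mu\ge1/9$. Suppose that $b$, say, is not regular. Then $w_{ub},w_{vb}\ge\mu+1/18\ge1/6$, so $4/9\ge d_b\ge1/3+1/9+w_{ab}$ and $w_{ab}=0$. By Claim~\ref{cl:reg}, $c$ is not regular either, and the same argument gives $w_{ac}=0$. This contradicts Claim~\ref{cl:five}.

Thus Claim~\ref{cl:reg} applies to $a$, $b$ and $c$. The six classes at $u$ and $v$ have total size at most $2(n_{ab}+n_{bc}+n_{ac})+O(1)$, so $n_{ab}+n_{bc}+n_{ac}\ge n/3-O(1)$ by Lemma~\ref{lem:exact}. Consequently
\[
d(a)+d(b)+d(c)\ge n+n_{ab}+n_{bc}+n_{ac}-O(1)\ge\tfrac43n-O(1),
\]
which contradicts \eqref{contra}.
\end{proof}

\section{Final Remarks and Open Problems}\label{sec:final}

It was conjectured in~\cite{GMPS} that path-pairable graphs with no $K_t$ minor also have linear maximum degree. This follows at once from the cut-condition and a theorem of Joret, Lochet and Seweryn~\cite{JLS}, who showed that $K_t$-minor-free graphs have edge expansion $O_t(\sqrt{\Delta/n})$.

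With their separator theorem in place of~\cite{DDSV}, the proof of Lemma~\ref{lem:struct} works on any fixed surface. By \eqref{cut}, a path-pairable graph on a fixed surface therefore has maximum degree at least $(1/4-o(1))n$, where the constant $1/4$ does not depend on the surface. Equal multiplicities on $K_5$ suggest the following question.

\begin{problem}
On a fixed surface other than the sphere, is the least maximum degree of a path-pairable graph on $n$ vertices $(2/5+o(1))n$?
\end{problem}

We have not determined $\Dp(n)$ exactly. Since the proof of Theorem~\ref{thm:lower} passes to subsequences, it also gives no explicit value of $C$.

\begin{problem}
Determine the bounded quantity $\Dp(n)-4n/9$ for all large even $n$.
\end{problem}

\end{document}
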